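# A short proof of a sharp bound for the zeros of the independence polynomial of even tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Boer, Buys, Peters and Regts proved that the zeros of the independence polynomials of even tori are bounded for balanced families and unbounded for highly unbalanced families. We derive both statements from one estimate, which we prove by an elementary induction. The proof also closes the gap between the two statements: for side lengths $\ell_1\le\dots\le\ell_d$, the largest modulus of a zero is $\ell_d^{\,2/(\ell_1\cdots\ell_{d-1})}$, up to a factor depending only on $d$.

## 1. Introduction

The independence polynomial of a graph $G$ is $Z_G(\lambda)=\sum_I\lambda^{|I|}$, summed over the independent sets $I$ of $G$. Fix $d\ge2$. An *even torus* is a product of cycles $T=\mathbb Z_{\ell_1}\times\dots\times\mathbb Z_{\ell_d}$ with even side lengths $2\le\ell_1\le\dots\le\ell_d$. We write
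$$n=\ell_d,\qquad w=\ell_1\cdots\ell_{d-1},\qquad N=nw,$$
and let $R(T)$ be the largest modulus of a zero of $Z_T$.

### Previous results

A family of even $d$-dimensional tori is *balanced* if there is a constant $C$ with $n\le e^{C\ell_1}$ for all its members. It is *highly unbalanced* if there is no constant $C$ with $n\le e^{Cw^3}$ for all its members.

**Theorem A** (de Boer, Buys, Peters and Regts [1]). *$R(T)$ is bounded on every balanced family and unbounded on every highly unbalanced family.*

To our knowledge this is the best previous result, and [1] contains its only proof. That proof has two separate parts.

- Boundedness uses Pirogov–Sinai theory, building on work of Helmuth, Perkins and Regts [7] on regions of $\mathbb Z^d$. It needs truncated contour weights, two cluster expansions, infinite-volume free energies and normal families.
- Unboundedness uses transfer matrices. It needs series expansions of eigenvectors, a computer-assisted inequality, invariant cones and Rouché's theorem. It gives $R(T)\ge(n/80)^{2/w}$ once $\log n$ exceeds a constant multiple of $w^3$.

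The authors of [1] pose the problem of closing the gap in Theorem A. Their Question 1 asks whether a family with bounded zeros must be balanced.

### What is new

**Theorem 1.** *There is a constant $c=c(d)$ such that every even $d$-dimensional torus satisfies*
$$\frac{1}{2c^2}\,n^{2/w}\ \le\ R(T)\ \le\ c\,n^{2/w}.$$

**Corollary 2.** *A family of even $d$-dimensional tori has uniformly bounded zeros if and only if there is a constant $C$ with $n\le e^{Cw}$ for all its members.*

Since $\ell_1\le w\le w^3$, this contains Theorem A. It also answers Question 1 of [1]. The answer is yes for $d=2$. It is no for $d\ge3$, as the tori with sides $k,\dots,k,2^{k^2}$ ($k$ even) show.

Our proof is self-contained and uses none of the tools listed above. Its main step is an exact identity (Lemma 5), which erases a family of contours by translating the region that they bound. The result is a partition function of the same kind on the same torus, so a direct induction applies. This gives one estimate (Proposition 7), from which both bounds in Theorem 1 follow.

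Several ingredients have earlier sources. The translation is the one in Dobrushin's Peierls argument for positive $\lambda$ [5]. The induction on ratios is modelled on his treatment of polymer models [6]. Our contours are sets of unoccupied edges linked through squares, as in Cannon, Helmuth and Perkins [4], who build on Timár [8]. Contours that wind around a torus are treated separately in [1, 2]. The picture of a long cylinder as a gas of interfaces is developed in [3].

## 2. Contours

Let $V$ be the vertex set of $T$. The *edges* and *squares* of $T$ are the unit edges and unit squares of $\mathbb Z^d$, taken modulo the periods $\ell_ie_i$. If $\ell_i=2$, the edges in direction $i$ are therefore doubled. This does not change $Z_T$, and it makes every degree equal to $2d$. A vertex is even or odd according to the sum of its coordinates.

For $A\subseteq V$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. Such a set is a *cut*, and $A$ and $V\setminus A$ are its *sides*. Since $T$ is connected, a cut determines its two sides. We have $\partial(A\triangle B)=\partial A\triangle\partial B$.

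Call $A$ a **state** if every edge of $\partial A$ has its even endpoint in $A$. The map $I\mapsto A=I\triangle\{\text{even vertices}\}$ is a bijection from independent sets to states, and $\partial A$ consists of the edges with no endpoint in $I$. There are $dN-2d|I|$ such edges. So we put
$$h(A)=\frac{|\partial A|}{2d}=\frac N2-|I|,\qquad P(z)=\sum_{\text{states }A}z^{h(A)}=z^{N/2}Z_T(1/z).$$
The only states with $h=0$ are $\emptyset$ and $V$, so $P(0)=2$. The zeros of $P$ are the reciprocals of the zeros of $Z_T$.

Two edges *touch* if they lie on a common square. A nonempty set of edges is *linked* if it is connected under this relation. The **contours** of a set $A\subseteq V$ are the maximal linked subsets of $\partial A$. A contour is **wild** if it is not a cut.

For a set $F$ of edges, let $[F]$ be the set of vertices of all squares that contain an edge of $F$. The squares containing an edge of a contour $\gamma$ form a connected subgraph, which contains no edge of any other contour of the same set. Hence:

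> **(∗)** If $\gamma\ne\sigma$ are contours of the same set and $\sigma$ is a cut, then $[\gamma]$ lies in one side of $\sigma$.

**Lemma 3.** *A wild contour $\gamma$ of a state has at least $dw$ edges.*

*Proof.* Let $A$ be the state and $I$ the corresponding independent set. If a square has $k$ vertices in $I$, then each of its two pairs of opposite edges contains exactly $2-k$ edges of $\partial A$. The contour $\gamma$ contains all or none of the edges of $\partial A$ in the square. So in every square, $\gamma$ has equally many edges in the two directions. Summing over squares shows that $\gamma$ has equally many edges in each of the $d$ directions. It therefore suffices to find $w$ edges in one direction.

Lift $\gamma$ periodically to $\mathbb Z^d$. Every unit square contains an even number of lifted edges. So the parity $f(x)\in\mathbb Z_2$ of the number of lifted edges on a lattice path from $0$ to $x$ does not depend on the path. By periodicity, $f(x+\ell_ie_i)-f(x)$ does not depend on $x$. If this constant were $0$ for every $i$, then $f$ would be a function on $V$, and $\gamma=\partial\{f=1\}$ would be a cut. So it is $1$ for some $i$. Then each of the $N/\ell_i\ge w$ lines of $T$ in direction $i$ contains an edge of $\gamma$. ∎

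For $u,v\in V$, let $\mathcal S(u,v)$ be the set of linked cuts that have $u$ and $v$ on different sides. Let $\mathcal W$ be the set of all wild contours of states. Put $b=72d^3\,3^d$.

**Lemma 4.** *If $0\le bt\le\frac14$, then for all $u,v\in V$,*
$$\prod_{\sigma\in\mathcal S(u,v)}\bigl(1+t^{|\sigma|}\bigr)\le\frac32\qquad\text{and}\qquad\sum_{\gamma\in\mathcal W}t^{|\gamma|}\le\frac43\,N(bt)^{dw}.$$

*Proof.* An edge touches fewer than $6d$ others. Walking around a spanning tree shows that at most $(6d)^{2m}$ linked sets of size $m$ contain a given edge. So there are at most $dN(6d)^{2m}\le Nb^m$ linked sets of size $m$. By Lemma 3, summing over $m\ge dw$ gives the second bound.

Now let $\sigma\in\mathcal S(u,v)$ have size $m$, and let one of its edges join $x$ to $x+e_i$. All endpoints of edges of $\sigma$ lie in the box $\{y:\|y-x\|_\infty\le m\}$, with distances measured cyclically. The complement of this box is the union of the slabs $\{y:|y_j-x_j|>m\}$. Each nonempty slab is connected and any two nonempty slabs meet, so the complement is connected or empty. Hence the box contains $u$ or $v$.

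This leaves at most $2d(2m+1)^d$ choices for $(x,i)$, and so at most $2d(2m+1)^d(6d)^{2m}\le b^m$ choices for $\sigma$. The product is therefore at most $\exp\sum_{m\ge1}(bt)^m\le e^{1/3}<\frac32$. ∎

## 3. Erasing contours

Say that a set $B\subseteq V$ **avoids** $K\subseteq V$ if $B\cap K=\emptyset$ and every contour of $B$ is a cut with a side disjoint from $K$. Define the polynomial
$$Q(K)=\sum_{\text{states }A\text{ avoiding }K}z^{h(A)}.$$

Fix a nonempty set $X\subseteq V$. For a state $A$, let $\widehat X$ be the union of $X$ and the sets $[\gamma]$, over all wild contours $\gamma$ of $A$. A contour of $A$ is **removable** if it is a cut with a side disjoint from $\widehat X$. That side is its *interior*. The **core** of $A$ is $D=A\triangle B$, where $B$ is the symmetric difference of the interiors of all removable contours. Thus $D$ agrees with $A$ on $X$, and the contours of $D$ are the non-removable contours of $A$.

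**Lemma 5.** *Every core $D$ is a state with no removable contour. There is a set $X_D$, with $X\setminus D\subseteq X_D$ and $|X_D|=|X\cup[\partial D]|$, such that*
$$\sum_{\text{states }A\text{ with core }D}z^{h(A)}=z^{h(D)}\,Q(X_D).$$
*Moreover, $X_\emptyset=X$ and $X_V=X+e_1$.*

*Proof.* Put $Y=X\cup[\partial D]$.

*Step 1: the states with core $D$ are exactly the states $D\triangle B$ with $B$ avoiding $Y$.*

Let $A$ have core $D$, and let $\sigma$ be a removable contour of $A$ with interior $S$. We claim that any other contour $\gamma$ of $A$ with $[\gamma]\cap S\ne\emptyset$ is removable. By (∗) we have $[\gamma]\subseteq S$, so $\gamma$ is not wild. By (∗) again, $\gamma$ has a side $S'$ disjoint from $[\sigma]$. Now $\partial(S'\setminus S)\subseteq\gamma\cup\sigma$, but no edge of $\gamma\cup\sigma$ has an endpoint in $S'\setminus S$. So $S'\setminus S$ is a proper subset of $V$ with empty boundary, and is therefore empty. Thus $S'\subseteq S$, which proves the claim.

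It follows that all the interiors are disjoint from $Y$, so $B=A\triangle D$ avoids $Y$. In particular $D$ agrees with $A$ on $[\partial D]$, so $D$ is a state. It has the same wild contours as $A$, hence the same $\widehat X$, and so it has no removable contour.

Conversely, let $A=D\triangle B$ be a state with $B$ avoiding $Y$. Since $B$ is disjoint from $[\partial D]$, no square contains both an edge of $\partial B$ and an edge of $\partial D$. So the contours of $A$ are those of $D$ together with those of $B$. The latter are cuts, so $A$ and $D$ have the same set $\widehat X\subseteq Y$. Hence the removable contours of $A$ are exactly those of $B$. The core of $A$ then has boundary $\partial D$ and agrees with $D$ on $X$, so it is $D$.

*Step 2: translate the part of $B$ that lies in $D$.*

Split $V\setminus Y$ into $U_0=V\setminus(Y\cup D)$ and $U_1=D\setminus Y$. A square that meets both $D$ and its complement has all its vertices in $Y$. Hence no square meets both $U_0$ and $D$, and $U_1+e_1\subseteq D$. The set
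$$X_D=V\setminus\bigl(U_0\cup(U_1+e_1)\bigr)$$
therefore has size $|Y|$ and contains $X\setminus D$. It takes the stated values for $D=\emptyset$ and $D=V$. Consider the bijection
$$B=B_0\cup B_1\ \longmapsto\ B^*=B_0\cup(B_1+e_1)\qquad(B_0\subseteq U_0,\ B_1\subseteq U_1)$$
from subsets of $V\setminus Y$ to subsets of $V\setminus X_D$.

For any $S_0\subseteq U_0$ and $S_1\subseteq D$, the cut $\partial(S_0\cup S_1)$ is the disjoint union of $\partial S_0$ and $\partial S_1$, and these two parts do not touch. So the contours of $B$ are those of $B_0$ and $B_1$, and a contour of $B_i$ bounds a subset of $U_0\cup U_1$ if and only if it bounds a subset of $U_i$. The same holds with $B_1$ and $U_1$ translated by $e_1$. Hence $B$ avoids $Y$ if and only if $B^*$ avoids $X_D$.

Finally, $\partial(D\triangle B)$ is the disjoint union of $\partial D$, $\partial B_0$ and $\partial B_1$. The set $D\triangle B$ arises from $D$ by adding $B_0$ and deleting $B_1$. So it is a state if and only if every edge of $\partial B_0$ has its even endpoint in $B_0$ and every edge of $\partial B_1$ has its odd endpoint in $B_1$. Translation by $e_1$ reverses parity, so this says exactly that $B^*$ is a state. In that case $h(D\triangle B)=h(D)+h(B^*)$. Summing over $B$ proves the identity. ∎

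## 4. The main estimate

Put $c=(2^{4d+2}b)^{2d}$. In this section we fix $z\in\mathbb C$ with $|z|\le1/c$ and set $t=2^{4d}|z|^{1/(2d)}$. Then
$$bt=\tfrac14(c|z|)^{1/(2d)}\le\tfrac14,$$
so Lemma 4 applies.

Let $D\ne\emptyset,V$ be a state. It is determined by $\partial D$, since only one side of a nonempty cut can be a state. The squares through one edge cover at most $4d-2$ vertices, and $|\partial D|\ge2d$. Hence $|[\partial D]|+3\le4d|\partial D|$, which gives
$$|z|^{h(D)}\,2^{|[\partial D]|+3}\le t^{|\partial D|}.\tag{1}$$

**Lemma 6.** *For every nonempty $K\subseteq V$ we have $Q(K)\ne0$, and for every $v\notin K$,*
$$\left|\frac{Q(K)}{Q(K\cup\{v\})}-1\right|\le\frac12.\tag{2}$$
*Consequently, for all nonempty $K_1,K_2\subseteq V$,*
$$|Q(K_1)|\le2^{|K_1\triangle K_2|}\,|Q(K_2)|.\tag{3}$$

*Proof.* Inequality (3) follows from (2) by passing from $K_1$ to $K_1\cup K_2$ and then to $K_2$, one vertex at a time.

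We use downward induction on $|K|$, starting from $Q(V)=1$. Let $K\ne V$ be nonempty. By the induction hypothesis, $Q$ is nonzero on sets larger than $K$, and (3) holds for such sets.

Fix $u\in K$ and $v\notin K$, and take cores with respect to $X=K\cup\{v\}$. A state avoids $K$ if and only if its core does, because the two agree on $K$ and each removable contour has a side disjoint from $K$. So Lemma 5 gives
$$Q(K)=Q(X)+\sum_D z^{h(D)}Q(X_D),$$
where $D$ runs over the nonempty cores that avoid $K$.

For such a $D$, the set $X_D$ contains $K$ and has between $1$ and $1+|[\partial D]|$ further elements. So $X_D$ is larger than $K$, and $|X_D\triangle X|\le|[\partial D]|+2$. By (3) and (1), the term of $D$ has modulus at most $t^{|\partial D|}|Q(X)|$.

Also, $D$ has no wild contour, so $\widehat X=X$. Each contour of $D$ has a side disjoint from $K$, and this side contains $v$ because the contour is not removable. So $\partial D$ is a nonempty disjoint union of members of $\mathcal S(u,v)$. By Lemma 4,
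$$\left|\frac{Q(K)}{Q(X)}-1\right|\le\sum_Dt^{|\partial D|}\le\prod_{\sigma\in\mathcal S(u,v)}\bigl(1+t^{|\sigma|}\bigr)-1\le\frac12.$$
This proves (2), and hence $Q(K)\ne0$. ∎

Let $P_0(z)$ be the sum of $z^{h(A)}$ over the states $A$ with no wild contour.

**Proposition 7.** *If $|z|\le1/c$, then $P_0(z)\ne0$ and*
$$\left|\frac{P(z)}{P_0(z)}-1\right|\le\exp\Bigl(\frac n{16}\,(c|z|)^{w/2}\Bigr)-1.$$

*Proof.* Fix a vertex $o$, take cores with respect to $X=\{o\}$, and put $q=Q(\{o,o+e_1\})$. A state has no wild contour if and only if its core is $\emptyset$ or $V$. So Lemma 5 gives
$$P_0=Q(\{o\})+Q(\{o+e_1\}).$$
By (2) we have $|P_0/q-2|\le1$, and so $|P_0|\ge|q|>0$.

For any other core $D$, the set $X_D$ differs from $\{o,o+e_1\}$ in at most $|[\partial D]|+3$ vertices. By Lemma 5, (3) and (1),
$$|P-P_0|\le|q|\sum_{\text{cores }D\ne\emptyset,V}t^{|\partial D|}.$$

Choose a vertex $x_\gamma\in[\gamma]$ for each $\gamma\in\mathcal W$. A core $D$ in this sum has a nonempty set $\Gamma$ of wild contours. Any other contour $\sigma$ of $D$ is a non-removable cut, so its side not containing $o$ meets $[\gamma]$ for some $\gamma\in\Gamma$. By (∗), $\sigma\in\mathcal S(o,x_\gamma)$. Lemma 4 now gives
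$$
\begin{aligned}
\sum_{\text{cores }D\ne\emptyset,V}t^{|\partial D|}
&\le\sum_{\emptyset\ne\Gamma\subseteq\mathcal W}\ \prod_{\gamma\in\Gamma}\Bigl(t^{|\gamma|}\prod_{\sigma\in\mathcal S(o,x_\gamma)}\bigl(1+t^{|\sigma|}\bigr)\Bigr)\\
&\le\prod_{\gamma\in\mathcal W}\Bigl(1+\tfrac32t^{|\gamma|}\Bigr)-1
\ \le\ \exp\bigl(2N(bt)^{dw}\bigr)-1.
\end{aligned}
$$
Finally, $2N(bt)^{dw}=2nw\,4^{-dw}(c|z|)^{w/2}\le\frac n{16}(c|z|)^{w/2}$, because $d,w\ge2$. ∎

## 5. Proof of Theorem 1

Write $R=R(T)$.

**Upper bound.** If $|z|\le c^{-1}n^{-2/w}$, then Proposition 7 gives $|P/P_0-1|\le e^{1/16}-1<1$, so $P(z)\ne0$. Hence $R\le c\,n^{2/w}$.

**Lower bound.** The polynomial $Z_T$ has constant term $1$ and leading coefficient $2$. So the moduli of its zeros have product $\frac12$, and $R\ge\frac12$. This settles the case $n=2$. For $n\ge4$ we claim that
$$P(z)-P_0(z)=p\,z^w+O(z^{w+1})\qquad\text{with }p\ge n(n-3)\ge n^2/4.\tag{4}$$

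A state $A$ cannot have exactly one wild contour. Such a contour would be the symmetric difference of $\partial A$ and the other contours, and hence a cut. By Lemma 3, every state with a wild contour therefore has $h(A)\ge w$.

To bound $p$, write $L_j=\{x:x_d=j\}$ for $j\in\mathbb Z_n$. For each of the $n(n-3)$ ordered pairs $(j,k)$ with $k-j\notin\{0,\pm1\}$, take the independent set consisting of the odd vertices of $L_{j+1},\dots,L_{k-1}$ and the even vertices of $L_{k+1},\dots,L_{j-1}$. These give distinct states $A$ with $h(A)=w$.

Every edge of such a $\partial A$ meets $L_j$ or $L_k$, and no square meets both layers. So the edges of $\partial A$ that meet $L_j$ form a union of contours. This union has exactly one edge on each line in direction $d$, whereas a cut has an even number of edges on every cycle. So one of these contours is wild. This proves (4).

Now put $\rho=1/(2cR)$. Then $\rho\le1/c$ and $\rho<1/R$, so neither $P_0$ nor $P$ vanishes on the disc $|z|\le\rho$. Let $F=\log(P/P_0)$ on this disc, with $F(0)=0$. By (4), the equality $P_0(0)=2$, and Proposition 7,
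$$F(z)=\frac p2\,z^w+O(z^{w+1}),\qquad\operatorname{Re}F\le M:=\frac n{16}(c\rho)^{w/2}.$$
We finish with Carathéodory's classical coefficient estimate. The function $g(\theta)=M-\operatorname{Re}F(\rho e^{i\theta})$ is nonnegative and has mean $M$. Therefore
$$\frac p2\,\rho^w=\left|\frac1\pi\int_0^{2\pi}g(\theta)e^{-iw\theta}\,d\theta\right|\le2M.$$
Since $p\ge n^2/4$, this gives $n\le(c/\rho)^{w/2}=(2c^2R)^{w/2}$. That is, $R\ge n^{2/w}/(2c^2)$. ∎

Corollary 2, and with it Theorem A, follows because $n^{2/w}$ is bounded on a family exactly when $(\log n)/w$ is.
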